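\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Pol}{\mathcal{P}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{algorithm}{Algorithm}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Synchronization under matrix-weighted Laplacian:\\ detectability is enough}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
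An array of identical linear time-invariant systems is considered in which each pair of systems shares a relative measurement taken through its own output matrix. It is shown that real static coupling gains can assign the spectrum of the disagreement dynamics arbitrarily if and only if the array as a whole is observable. Consequently, synchronizing gains exist if and only if the array is detectable, in continuous as well as in discrete time. The uncoupled dynamics are unrestricted and no single pair has to be detectable.
\end{abstract}

\section{Introduction}

When identical linear systems are all coupled through the same output, the conditions for synchronization split into a condition on the graph and a condition on the individual system; see, for instance, \cite{scardovi09,seo09,tuna09}. This split is lost once each pair $(i,j)$ has its own output matrix $C_{ij}$. Static coupling then produces the dynamics
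\begin{equation}\label{eqn:loop}
\dot x_i=Ax_i+\sum_{j=1}^q G_{ij}C_{ij}(x_j-x_i)\,,\qquad i=1,\ldots,q
\end{equation}
whose interconnection is a Laplacian with matrix weights $G_{ij}C_{ij}$.

The problem of choosing the gains $G_{ij}$ so that the systems synchronize was posed by Tuna \cite{tuna16}. For $C_{ij}=C_{ji}$ and a connected graph he solved it, in both time domains, when $A$ is neutrally stable and every pair $(C_{ij},A)$ with $C_{ij}\neq0$ is detectable. For general $A$ he gave a continuous-time solution under a common Lyapunov inequality for all the pairs and a lower bound on the connectivity. Later work \cite{tuna18} introduced observability and detectability of the array as a whole, and observed that this joint condition is necessary and sufficient for the synchronization of certain arrays of oscillators. Related results cover single integrators \cite{trinh18} and undamped mechanical systems \cite{tuna19}. For general $A$ under the joint condition, the closest result we know is \cite{tuna16b}. It treats discrete-time arrays with shared actuators, and its controllers are dynamic and exchange their internal states. Likewise, the theory of fixed modes \cite{wang73,corfmat76} yields dynamic compensators, and in general the absence of fixed modes does not guarantee a static solution.

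In this paper we settle the existence of static gains for all arrays with $C_{ij}=C_{ji}$. {\em If the array is observable, then every real monic polynomial of degree $(q-1)n$, where $n$ is the order of $A$, is the characteristic polynomial of the disagreement dynamics for some real gains} (Theorem~\ref{thm:assign}). It follows that {\em synchronizing gains exist if and only if the array is detectable} (Theorems~\ref{thm:CT} and \ref{thm:DT}). Neutral stability, detectability of the pairs, the common Lyapunov inequality, and the connectivity bound are all removed. The one remaining condition is necessary. Theorem~\ref{thm:assign} is thus the counterpart for arrays of the classical pole placement theorem \cite{wonham67}.

The proof borrows two ideas. The first is to linearize the pole placement map at a degenerate compensator, which is due to Wang and to Leventides and Karcanias \cite{wang94,wang96,leventides95}; see also \cite{rosenthal95}. The second is the nilpotent-Jacobian method of \cite{drew00}. Both need a special real starting point. In pole placement such a point is known to exist for generic plants with enough gain parameters, but an array is far from generic. Our contribution is to construct one for every observable array. We do so in two different ways, according to whether or not some cut of the network carries only one output direction.

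\section{Motivation}

We give two arrays in which no pair of systems could synchronize on its own. Neither is covered by the theorems of \cite{tuna16}, and Theorem~\ref{thm:CT} applies to both.

\subsection{Unstable systems on a ring}

Let four systems with $A=\diag(1,2,3,4)$ form a ring, and let the $k$th link measure the sum of all the coordinates of the relative state except the $k$th. Every link misses an exponentially growing mode. Yet each mode is seen by three links, and these form a spanning path. Hence the measurements taken together determine the disagreement.

\subsection{Vehicles with directional sensors}

Let each system be a planar double integrator with position $p_i\in\Real^2$. Let the pair $(i,j)$ measure only the scalar $h_{ij}^T(p_j-p_i)$, for a fixed $h_{ij}=h_{ji}\in\Real^2$. Here $A$ is not neutrally stable and no pair is detectable. Still, the measurements determine the disagreement whenever the equations $h_{ij}^T(p_j-p_i)=0$ force all $p_i$ to be equal.

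\section{Problem definition}\label{sec:problem}

Consider the $q\geq2$ systems \eqref{eqn:loop} with $A\in\Real^{n\times n}$, $C_{ij}\in\Real^{m_{ij}\times n}$, and $C_{ii}=0$. We assume $C_{ij}=C_{ji}$ throughout. As in \cite{tuna16}, the gains $G_{ij}\in\Real^{n\times m_{ij}}$ are ours to choose. The systems {\em synchronize} if $\|x_i(t)-x_j(t)\|\to0$ for all $i,j$ and all initial conditions.

We call $\lambda\in\Complex$ an {\em unobservable eigenvalue} of the array if there are $x_1,\ldots,x_q\in\Complex^n$, not all equal, with $Ax_i=\lambda x_i$ and $C_{ij}(x_j-x_i)=0$ for all $i,j$. The array is {\em observable} if it has no such eigenvalue, and {\em detectable} if all of them lie in the open left half-plane; cf.\ \cite{tuna18}.

It is convenient to split the measurements into scalars. We write $[k]=\{1,\ldots,k\}$ and let $V=[q]$ be the set of vertices. Each nonzero row $c_e$ of each $C_{ij}$ with $i<j$ defines an {\em edge} $e$ with ends $i$ and $j$, so parallel edges are allowed. Let $m$ be the number of edges. Let $\bC\in\Real^{m\times qn}$ be the matrix whose $e$th row maps the stacked state $x$ to $c_e(x_i-x_j)$, and let $\bC_S$ consist of its rows in $S\subset[m]$.

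A {\em gain} is a matrix $G\in\Real^{qn\times m}$ whose $e$th column $g_e$ has blocks $g_{ie}\in\Real^n$ that vanish unless $i$ is an end of $e$. With $\bA=I_q\otimes A$, the closed loops \eqref{eqn:loop} are exactly the systems $\dot x=(\bA-G\bC)x$. Here $g_{ie}$ is a column of $G_{ij}$ and $-g_{je}$ is a column of $G_{ji}$.

Let $N=(q-1)n$, and let $\Pi\in\Real^{N\times qn}$ map $x$ to $(x_i-x_q)_{i<q}$. Then $\Pi\bA=\bar A\Pi$ and $\bC=\bar C\Pi$ for $\bar A=I_{q-1}\otimes A$ and a unique $\bar C$. The disagreement $\Pi x$ obeys a linear system with characteristic polynomial
\[
p_G(s)=\det(sI-\bar A+\Pi G\bar C)\,.
\]
The unobservable eigenvalues of the array are those of the pair $(\bar C,\bar A)$, and they are roots of every $p_G$. We call the array {\em assignable} if every real monic polynomial of degree $N$ equals $p_G$ for some gain $G$. We may always delete edges while proving assignability, since this amounts to giving them zero gain.

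We let $\one$ denote a vector of ones, $\one_U\in\Real^q$ the indicator of $U\subset V$, and $\one_i=\one_{\{i\}}$. For $\emptyset\neq U\subsetneq V$, the {\em cut} $\partial U$ is the set of edges with exactly one end in $U$. Its {\em rank} is the dimension of the span of $\{c_e:e\in\partial U\}$. In an observable array no eigenvector $v$ of $A$ is annihilated by all the $c_e$ of a cut, as the vector $\one_U\otimes v$ shows. In particular, the graph is connected. Finally, $\Pol_k$ denotes the real polynomials of degree at most $k$, with $\Pol_{-1}=\{0\}$.

A property holds for {\em generic} parameters if it holds outside the zero set of a nonzero polynomial, and so on a dense set of real parameters. We use two standard facts from complex algebraic geometry \cite{shafarevich}. A projective variety with infinitely many points meets every hyperplane. For a polynomial map $f$ on a constructible set $\Gamma$, the number $\dim\Gamma-\dim f(\Gamma)$ lies between the smallest and the largest dimension of a nonempty fiber.

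\section{Pole placement under a degenerate gain}\label{sec:degenerate}

In this section we reduce assignability to the existence of one special gain. Deleting linearly dependent rows of $\bC$ does not affect observability, so we may work under the following assumption.

\begin{assumption}\label{assume:obs}
The array is observable and the rows of $\bC$ are linearly independent.
\end{assumption}

Let $d=N-m$, and let the columns of $T\in\Real^{N\times d}$ be a basis of $\ker\bar C$. Define
\[
P_G(s)=[\,(sI-\bar A)T\ \ \ \Pi G\,]\,,\qquad P_G(\infty)=[\,T\ \ \ \Pi G\,]\,,
\]
and $z_G(s)=\det P_G(s)\in\Pol_d$. We call a gain {\em regularly degenerate} if the map $G\mapsto z_G$ vanishes there and its derivative is onto $\Pol_d$.

Let $\sigma_j(Z)$ be the sum of the principal minors of order $j$ of a matrix $Z$. We call $Z\in\Real^{k\times k}$ {\em scalable} if there is $\delta\in\Real^k$, with no zero entry, at which the map
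\[
\delta\mapsto\big(\sigma_1(Z\diag\delta),\ldots,\sigma_{k-1}(Z\diag\delta)\big)
\]
vanishes and has a derivative of rank $k-1$. Every $1\times1$ matrix is scalable. Scalability is an open condition by the implicit function theorem, and it is preserved when the columns are multiplied by nonzero numbers.

\begin{lemma}\label{lem:criterion}
Under Assumption~\ref{assume:obs}, suppose there is a regularly degenerate gain $G^*$ for which $\bC G^*$ is scalable. Then the array is assignable.
\end{lemma}

\begin{proof}
For diagonal $D$ we have $z_{GD}=z_G\det D$. Hence we may replace $G^*$ by $G^*\diag\delta$ and assume $\delta=\one$. The map
\[
\Phi(G)=\big(\sigma_1(\bC G),\ldots,\sigma_{m-1}(\bC G),\,z_G\big)\in\Real^{m-1}\times\Pol_d\cong\Real^N
\]
then vanishes at $G^*$. Its derivative there is onto. Indeed, the directions $G^*D$ leave $z_G=0$ unchanged and move the first $m-1$ components arbitrarily, while the derivative of $z_G$ is onto.

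Let $\chi(s)=\det(sI-\bar A)$ and $M(s)=\bar C(sI-\bar A)^{-1}\Pi G$. For $\varepsilon\neq0$ we have
\[
p_{G/\varepsilon}=\chi\det(I+\varepsilon^{-1}M)=\sum_{j=0}^m\varepsilon^{-j}\chi\,\sigma_j(M)\,.
\]
The term $\chi\sigma_j(M)$ is the part of $p_G$ that is homogeneous of degree $j$ in $G$, so it is a polynomial. Since $M(s)=s^{-1}\bC G+O(s^{-2})$, it has degree at most $N-j$ in $s$, and its coefficient of $s^{N-j}$ is $\sigma_j(\bC G)$. For $j=m$ we have
\[
\chi\det M=\det\begin{bmatrix}sI-\bar A&\Pi G\\-\bar C&0\end{bmatrix}=\kappa z_G
\]
with a constant $\kappa\neq0$ independent of $G$. To see the last equality, multiply the first block column by $[T\ R]$, where $\bar CR=I$.

Let $a_k(G)$ be the coefficient of $s^{N-k}$ in $p_G$, and let $a_1^*,\ldots,a_N^*$ be the desired coefficients. By the above, the functions
\[
\varepsilon^{\min(k,m)}\big(a_k(G/\varepsilon)-a_k^*\big)\,,\qquad k=1,\ldots,N
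\]
are polynomials in $(G,\varepsilon)$. At $\varepsilon=0$ they reduce to the components of $\Phi$, up to nonzero constants. By the implicit function theorem they have a common real zero $G$ near $G^*$ for every small $\varepsilon\neq0$. The gain $G/\varepsilon$ assigns the desired polynomial.
\end{proof}

To find regularly degenerate gains we study the nullity of $P_G(s)$. For $s\in\Complex$ let $\Xi_s$ be the space of complex row vectors $\xi=[\xi_1\ \cdots\ \xi_q]$ such that $\sum_i\xi_i=0$ and $\xi(sI-\bA)$ lies in the row space of $\bC$. Let $\Xi_\infty$ be that row space itself. Equivalently, $\Xi_s$ consists of the vectors $\bar\xi\Pi$ with $\bar\xi(sI-\bar A)T=0$, or with $\bar\xi T=0$ if $s=\infty$. This definition makes sense for any array, and it gives
\begin{equation}\label{eqn:dimXi}
\dim\Xi_s\geq\rank\bC\,,\quad\mbox{with equality if the array is observable.}
\end{equation}
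Under Assumption~\ref{assume:obs} the nullity of $P_G(s)$ is therefore
\[
\nu_s(G)=\dim\{\xi\in\Xi_s:\xi G=0\}=\dim\{y\in\Complex^m:\Xi_sGy=0\}\,.
\]

\begin{lemma}\label{lem:adj}
Under Assumption~\ref{assume:obs}, let the gain $G$ satisfy $\nu_s(G)=1$ for all $s\in\Complex\cup\{\infty\}$. Then $z_G=0$ and
\[
\adj P_G(s)=\begin{bmatrix}r(s)\\y(s)\end{bmatrix}\bar\xi(s)\,,
\]
where the two factors are real polynomial vectors that vanish nowhere in $\Complex$, and $y$ has $m$ entries. Moreover:
\begin{enumerate}
\item[(a)] The derivative of $z_G$ in the direction $H$ is $\bar\xi(s)\Pi Hy(s)$.
\item[(b)] $\deg y+\deg\bar\xi=d$.
\item[(c)] The entries of $\bar\xi$ span $\Pol_{\deg\bar\xi}$, and those of $Tr$ span $\Pol_{\deg y-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The adjugate has rank one at every $s$, which gives the factorization. The factors span the right and left kernels of $P_G(s)$. Part (a) is Jacobi's formula.

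The last $m$ rows of $\adj P_G(s)$ have degree at most $d$, and their coefficients of $s^d$ form the last $m$ rows of $\adj P_G(\infty)$. These are not all zero, because $P_G(\infty)$ has nullity one and $T$ is injective. This proves (b).

For (c) we use the following consequence of Kronecker's canonical form \cite[Ch.~XII]{gantmacher}. Suppose the kernel of a pencil $sE+E'$ over $\Complex(s)$ is spanned by a nowhere vanishing polynomial vector $k(s)$ of degree $\ell$. Then, in suitable constant bases, $k=(1,s,\ldots,s^\ell,0,\ldots,0)^T$ and $Ek=(1,s,\ldots,s^{\ell-1},0,\ldots,0)^T$. Applied to $P_G^T$, this gives the claim on $\bar\xi$. For $P_G$ we have $Ek=Tr$, and $\ell=\deg y$ because $(sI-\bar A)Tr=-\Pi Gy$.
\end{proof}

The next lemma produces scalable matrices by adding one row and column at a time. The role of the principal minors in it is the same as in Friedland's solution of the multiplicative inverse eigenvalue problem over $\Complex$ \cite{friedland75}. The difference is that the scaling here has to be real.

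\begin{lemma}\label{lem:grow}
Let $Z(\omega)\in\Real^{m\times m}$ depend polynomially on a real vector $\omega$ whose coordinates include $\tau_2,\ldots,\tau_m$. Let $\Omega_k=\{\omega:\tau_{k+1}=\cdots=\tau_m=0\}$, and let $\Delta_S$ be the principal minor of $Z$ on $S\subset[m]$. Suppose that, for each $k=1,\ldots,m-1$, the following hold on $\Omega_k$.
\begin{enumerate}
\item[(G1)] $\Delta_{[k]}\equiv0$.
\item[(G2)] $\partial\Delta_{[k]}/\partial\tau_{k+1}\not\equiv0$.
\item[(G3)] $\Delta_S\not\equiv0$ for every nonempty $S\subset\{2,\ldots,k+1\}$.
\end{enumerate}
Then $Z(\omega)$ is scalable for all $\omega$ in a nonempty open set.
\end{lemma}

\begin{proof}
We show by induction that the leading $k\times k$ block of $Z$ is scalable on a nonempty open subset of $\Omega_k$. This is trivial for $k=1$. Assume it for some $k<m$, and pick a point of that open set at which none of the polynomials in (G2) and (G3) vanishes. Let $\delta^0\in\Real^k$ be a scaling for this point. Let $Y(\tau)$ be the leading $(k+1)\times(k+1)$ block of $Z$ at the point obtained by setting $\tau_{k+1}=\tau$.

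Consider $\sigma_j=\sigma_j(Y(\tau)\diag\delta)$ with $\delta_1=\delta_1^0$ fixed and $\delta_{k+1}=t$. By homogeneity, $\delta^0$ spans the kernel of the derivative in the definition of scalability. Since $\delta^0_1\neq0$, the Jacobian of $(\sigma_1,\ldots,\sigma_{k-1})$ with respect to $(\delta_2,\ldots,\delta_k)$ is invertible at $\delta=(\delta^0,0)$, $\tau=0$. Hence the equations $\sigma_1=\cdots=\sigma_{k-1}=0$ determine $\delta_2,\ldots,\delta_k$ as nonvanishing real analytic functions of $(t,\tau)$ near the origin. Let $\varphi(t,\tau)$ be the resulting value of $\sigma_k$.

We have $\varphi(0,\tau)=\Delta_{[k]}\,\delta_1\cdots\delta_k$. So $\varphi(0,0)=0$ by (G1), and $\varphi_\tau(0,0)\neq0$ by (G2). The zeros of $\varphi$ near the origin therefore form an analytic curve $\tau=\psi(t)$ with $\psi(0)=0$.

Suppose $\psi\equiv0$. Then the equations $\sigma_j(Y(0)\diag\delta)=0$, $j\in[k]$, have infinitely many solutions in complex projective space. Hence they have a solution with $\delta_1=0$. Its support $S$ is a nonempty subset of $\{2,\ldots,k+1\}$, and $\sigma_{|S|}=\Delta_S\prod_{e\in S}\delta_e\neq0$ by (G3). This is a contradiction.

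We can thus choose a small real $t\neq0$ with $\psi'(t)\neq0$, and set $\tau=\psi(t)$. At this point $\sigma_1=\cdots=\sigma_k=0$, no $\delta_e$ is zero, and $\varphi_t=-\varphi_\tau\psi'\neq0$. The last fact makes the Jacobian of $(\sigma_1,\ldots,\sigma_k)$ with respect to $(\delta_2,\ldots,\delta_{k+1})$ invertible. So $Y(\tau)$ is scalable, and openness completes the step.
\end{proof}

\section{Pole placement under thick cuts}\label{sec:thick}

Our first construction uses gains under which equal signals on all the edges drive all the systems alike. It requires the assumption below.

\begin{assumption}\label{assume:thick}
Assumption~\ref{assume:obs} holds and every cut has rank at least two.
\end{assumption}

\begin{lemma}\label{lem:b}
Under Assumption~\ref{assume:thick} there is $b\in\Real^n$ such that $c_eb\neq0$ for every edge $e$ and, for all $s\in\Complex\cup\{\infty\}$ and $\alpha\in\Complex^q$,
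\begin{equation}\label{eqn:b}
\Xi_s(\alpha\otimes b)=0\quad\implies\quad\alpha\in\Complex\one\,.
\end{equation}
\end{lemma}

\begin{proof}
We show that a generic $b$ will do. It satisfies $c_eb\neq0$ for all $e$, which gives \eqref{eqn:b} for $s=\infty$ because the graph is connected.

If $s$ is an eigenvalue of $A$, fix a left eigenvector $w$ for it. Then $(\one_i-\one_j)^T\otimes w\in\Xi_s$ for all $i,j$, so \eqref{eqn:b} holds provided $wb\neq0$.

For any other $s$, the space $\Xi_s$ contains the rows of $\bC(sI-\bA)^{-1}$. If \eqref{eqn:b} fails for some $\alpha$, let $U$ be a level set of $\alpha$. Then $c_e(sI-A)^{-1}b=0$ for all $e\in\partial U$. That is, $b=(sI-A)v$ with $v$ in the common kernel of these $c_e$, which has dimension at most $n-2$. As $s$, $v$, and $U$ vary, such vectors $b$ form a set of dimension at most $n-1$.
\end{proof}

Fix such a $b$, and let $\F$ be the affine space of gains with $G\one=\one\otimes b$. In other words, $\sum_eg_{ie}=b$ at every vertex $i$.

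\begin{lemma}\label{lem:thickdeg}
Under Assumption~\ref{assume:thick} a generic $G\in\F$ is regularly degenerate.
\end{lemma}

\begin{proof}
Since $\Pi G\one=0$, the vector $y=\one$ solves $\Xi_sGy=0$ for every $s$. We first show that, for generic $G$, there are no solutions other than its multiples. For this purpose we allow complex entries in $\F$.

For nonempty $U\subset V$, let $\Y_U$ be the set of $y\in\Complex^m$ for which $U$ is exactly the set of vertices whose edges do not all carry the same value $y_e$. As the graph is connected, these sets cover $\Complex^m\setminus\Complex\one$. Fix $U$. Let $\mu$ be the number of edges with both ends in $U$, and let $K_1,\ldots,K_\ell$ be the components that remain when $U$ is removed from the graph.

If $y\in\Y_U$, then all the edges touching $K_\rho$ carry a common value $\alpha_\rho$, and $(Gy)_i=\alpha_\rho b$ for $i\in K_\rho$. Hence $Gy\in\X_1\oplus\X_2$, where $\X_1$ is the span of the vectors $\one_{K_\rho}\otimes b$ and $\X_2$ is the space of vectors supported on $U$.

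Fix $s$. By \eqref{eqn:b} and $U\neq\emptyset$, the functionals in $\Xi_s$ have rank $\ell$ on $\X_1$. By \eqref{eqn:dimXi}, applied to the array induced on $U$, the space $\Xi_s$ also contains $\mu$ independent functionals supported on $U$. These vanish on $\X_1$ and are independent on $\X_2$. Therefore
\[
\dim\{x\in\X_1\oplus\X_2:\Xi_sx=0\}\leq(\ell+n|U|)-(\ell+\mu)=n|U|-\mu\,.
\]
Next we count the pairs $(y,G)\in\Y_U\times\F$ with $Gy$ equal to a given $x$. The vector $x$ determines the values $\alpha_\rho$, which leaves $\mu$ entries of $y$ free. Given $y$, the blocks $(Gy)_i$ with $i\in U$ can be varied freely within $\F$, since two edges at $i$ carry different values. Prescribing them thus imposes $n|U|$ independent conditions on $G$. So these pairs form a set of dimension at most $\mu+\dim\F-n|U|$.

Adding the two bounds and letting $s$ vary, we find that
\[
\{(s,y,G):y\in\Y_U,\ G\in\F,\ \Xi_sGy=0\}
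\]
has dimension at most $\dim\F+1$. This set is invariant under $y\mapsto\beta y+\beta'\one$ with $\beta\neq0$, so its nonempty fibers over $\F$ have dimension at least two. Its projection to $\F$ therefore has dimension less than $\dim\F$.

Hence a generic $G\in\F$ satisfies $\nu_s(G)=1$ for all $s$. In Lemma~\ref{lem:adj} we may then take $r=0$ and $y=\one$, so the entries of $\bar\xi$ span $\Pol_d$. As $H$ ranges over the gains, $\Pi H\one$ ranges over $\Real^N$. Thus the derivative $\bar\xi\,\Pi H\one$ is onto $\Pol_d$.
\end{proof}

\begin{lemma}\label{lem:thick}
Under Assumption~\ref{assume:thick} the array is assignable.
\end{lemma}

\begin{proof}
Number the vertices and edges so that, for $e<q$, edge $e$ joins vertex $e+1$ to a vertex in $[e]$. Let $V_k$ be the set of vertices touched by the first $k$ edges, and let $f(i)$ be the first edge at vertex $i$.

The first step is to parametrize $\F$. Let $\omega$ consist of scalars $\tau_2,\ldots,\tau_m$ and of a vector $\gamma_{ie}\in\Real^n$ for each edge $e$ and each end $i$ of $e$ with $e\neq f(i)$. Define $\hat G(\omega)$ by
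\[
\hat g_{ie}=\tau_e\gamma_{ie}\quad(e\neq f(i))\,,\qquad\hat g_{i,f(i)}=b-\sum_{e\neq f(i)}\tau_e\gamma_{ie}\,.
\]
This is a polynomial map onto $\F$. Define $G(\omega)$ by $g_e=\hat g_e$ for $e<q$ and $g_{ie}=\gamma_{ie}$ for $e\geq q$. Then $\hat g_e=\eta_eg_e$, where $\eta_e=1$ for $e<q$ and $\eta_e=\tau_e$ for $e\geq q$. We will apply Lemma~\ref{lem:grow} to $Z=\bC G(\omega)$.

Fix $k<m$. Let $\gamma\in\Real^{qn}$ have the block $\gamma_{i,k+1}$ at each end $i\in V_k$ of edge $k+1$, and zeros elsewhere. On $\Omega_{k+1}$ we have $\sum_{e\leq k}\eta_eg_e=\one_{V_k}\otimes b-\tau_{k+1}\gamma$. Since $\eta_1=1$ and $\bC_{[k]}(\one_{V_k}\otimes b)=0$, this gives
\begin{equation}\label{eqn:thickminor}
\Delta_{[k]}=-\tau_{k+1}\det\big(\bC_{[k]}\,[\,\gamma\ \ g_2\ \cdots\ g_k\,]\big)\quad\mbox{on }\Omega_{k+1}\,.
\end{equation}
Hence (G1) holds. Note also that on $\Omega_k$, with $\tau_2=\cdots=\tau_k=1$, the columns $g_1,\ldots,g_k$ can be any gain columns whose sum is $\one_{V_k}\otimes b$. The vectors $\gamma_{i,k+1}$ remain free.

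The second step is to construct test points. Let $i\in V_k$ and let $f\leq k$ be an edge at $i$. The first $k$ edges connect $V_k$ and $c_eb\neq0$, so the vectors $\bC_{[k]}(\one_j\otimes b)$ with $j\in V_k\setminus\{i\}$ are linearly independent. Hence there is $\zeta\in\Real^k$, with no zero entry, such that the blocks $h_j$ of $\bC_{[k]}^T\zeta$ satisfy $b^Th_j>0$ for these $j$. For such $j$ let
\[
Q_j=\frac{bb^T}{b^Th_j}+I-\frac{h_jh_j^T}{h_j^Th_j}\,,
\]
which is positive definite and satisfies $Q_jh_j=b$. Let $Q_j=I$ for all other $j$, and let $Q=\diag(Q_1,\ldots,Q_q)$. Put $G^0=Q\bC_{[k]}^T\diag\zeta$. All the principal minors of $\bC_{[k]}G^0$ are nonzero, because $\bC Q\bC^T$ is positive definite. Obtain $G^1$ from $G^0$ by adding $\gamma'=\one_i\otimes(b-h_i)$ to column $f$. The columns of $G^1$ are gain columns that sum to $\one_{V_k}\otimes b$, so they occur as $g_1,\ldots,g_k$ on $\Omega_k$.

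The last step is to verify (G2) and (G3) at these points. For (G2), let $i\in V_k$ be an end of edge $k+1$. The columns of $\bC_{[k]}G^1$ sum to zero, so any $k-1$ of them span the same space. Together with $\bC_{[k]}\gamma'$ they span $\Real^k$, since $\bC_{[k]}G^0$ is invertible. Thus the determinant in \eqref{eqn:thickminor} is nonzero for $\gamma=\gamma'$.

For (G3), take $i=f=1$, so that $g_2,\ldots,g_k$ are columns of $G^0$. If $k+1\geq q$, then $g_{k+1}$ is free and we set it equal to $Q\bC_{\{k+1\}}^T$. Each $\Delta_S$ with $S\subset\{2,\ldots,k+1\}$ is then a nonzero multiple of a principal minor of $\bC Q\bC^T$. If $k+1<q$, then $g_{k+1}=\one_{k+2}\otimes b$ on $\Omega_k$. In that case column $k+1$ of $Z$ vanishes in the first $k$ rows and has the diagonal entry $\pm c_{k+1}b\neq0$. So again $\Delta_S\neq0$.

By Lemma~\ref{lem:grow}, $\bC G(\omega)$ is scalable on a nonempty open set. By Lemma~\ref{lem:thickdeg}, this set contains a point at which all $\tau_e\neq0$ and $\hat G(\omega)$ is regularly degenerate. There $\bC\hat G=\bC G\diag\eta$ is scalable too, and Lemma~\ref{lem:criterion} applies.
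\end{proof}

\section{Pole placement under a thin cut}\label{sec:thin}

Lemma~\ref{lem:b} can fail if some cut has rank one. In that case we use gains that leave a weighted sum of the states undriven, with weights that add up to zero.

\begin{assumption}\label{assume:thin}
Assumption~\ref{assume:obs} holds and some cut $\partial U_0$ has rank one.
\end{assumption}

Let edge $1$ belong to $\partial U_0$. Number the vertices so that it measures $c(x_1-x_2)$, where $c=c_1$. All the rows of the cut are multiples of $c$, so the pair $(c,A)$ is observable. Hence each eigenvalue $\lambda$ of $A$ has a unique eigenvector $v_\lambda$ with $cv_\lambda=1$, and this vector spans the eigenspace. We say that edge $e$ {\em sees} $\lambda$ if $c_ev_\lambda\neq0$. Observability of the array means precisely that, for each $\lambda$, the edges that see $\lambda$ connect $V$. This allows us to order the edges as follows.

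\begin{algorithm}\label{alg:order}
Suppose edges $1,\ldots,k$ have been chosen. For each eigenvalue $\lambda$, consider the graph formed by the chosen edges that see $\lambda$. Let $V_{k,\lambda}$ be the vertex set of its component containing edge $1$. If $V_{k,\lambda}=V$ for all $\lambda$, delete the remaining edges and stop. Otherwise pick $\lambda_{k+1}$ with $V_{k,\lambda_{k+1}}\neq V$, and let edge $k+1$ be an edge of $\partial V_{k,\lambda_{k+1}}$ that sees $\lambda_{k+1}$.
\end{algorithm}

The resulting array still satisfies Assumption~\ref{assume:thin}, and we work with it for the rest of the section. Note that edge $1$ is the only edge joining vertices $1$ and $2$.

Since $(c,A)$ is observable, every real row vector equals $cW$ for a unique real polynomial $W$ in $A$. For a row vector $l\in\Real^{1\times m}$, define such matrices $W_i$ by
\[
l\bC=[\,cW_1\ \cdots\ cW_q\,]\,,
\]
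and let $W_U=\sum_{i\in U}W_i$. These matrices commute with each other and with $A$, and $W_V=0$. For $\emptyset\neq U\subsetneq V$, the eigenvalues of $W_U$ are the numbers $w_U^\lambda$ given by
\begin{equation}\label{eqn:mass}
W_Uv_\lambda=w_U^\lambda v_\lambda\,,\qquad w_U^\lambda=\sum_{e\in\partial U}\pm\,l_ec_ev_\lambda\,.
\end{equation}
So all these $W_U$ are invertible for generic $l$. Given $\gamma=(\gamma_1,\ldots,\gamma_m)$ with $\gamma_e\in\Real^n$, define the gain $G(l,\gamma)$ by
\[
g_{ie}=W_j\gamma_e\,,\qquad g_{je}=-W_i\gamma_e\,,
\]
where $i<j$ are the ends of $e$. Then $\sum_iW_ig_{ie}=0$ for every $e$, and in particular $l\bC G=0$.

\begin{lemma}\label{lem:thindeg}
Let $l$ be such that $W_U$ is invertible for all $\emptyset\neq U\subsetneq V$. Then $G(l,\gamma)$ is regularly degenerate for generic $\gamma$.
\end{lemma}

\begin{proof}
We first show that $\nu_s(G)=1$ for all $s$, allowing complex $\gamma$ in the dimension count. Write the blocks of $\xi\in\Xi_s$ as $\xi_i=\theta_iW_i$. For an edge $e$ with ends $i<j$ we have
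\begin{equation}\label{eqn:theta}
\xi g_e=(\theta_i-\theta_j)W_iW_j\gamma_e\,.
\end{equation}
Let $\Xi_s^0$ be the subspace of $\Xi_s$ on which all $\theta_i$ equal a common $\theta$. It annihilates $G$, and we claim that it is a line. For finite $s$, the vector $[\theta W_1\ \cdots\ \theta W_q]$ belongs to $\Xi_s$ if and only if $\theta(sI-A)[W_1\ \cdots\ W_q]$ lies in the row space of $\bC$. This holds if $\theta(sI-A)\in\Complex c$. The converse follows by summing the blocks over $U_0$, because the cut has rank one and $W_{U_0}$ is a nonzero multiple of $I$. As $(c,A)$ is observable, the condition $\theta(sI-A)\in\Complex c$ defines a line. For $s=\infty$ the same argument gives $\theta\in\Complex c$.

Now fix a partition of $V$ into at least two classes, and let $\mu$ be the number of edges joining different classes. Consider those $\xi\in\Xi_s$ for which the classes are exactly the level sets of $i\mapsto\theta_i$. Such a $\xi$ is determined by its sums over the classes, since the sum over a class $U$ is $\theta_iW_U$ for $i\in U$. These sums form an element of the space $\Xi_s$ of the array obtained by contracting each class to a vertex. That array is observable and has $\mu$ edges. By \eqref{eqn:dimXi}, our vectors $\xi$ therefore lie in a space of dimension at most $\mu$.

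For each such $\xi$, the equation $\xi G=0$ imposes $\mu$ independent linear conditions on $\gamma$, by \eqref{eqn:theta}. Letting $s$ vary, we find that the triples $(s,\xi,\gamma)$ with $\xi G=0$ form a set of dimension at most $nm+1$. We may scale $\xi$ and add to it any element of $\Xi_s^0$, so the nonempty fibers over $\gamma$ have dimension at least two. Hence a generic $\gamma\in\Complex^{nm}$ occurs in no such triple, for any partition. For such $\gamma$ we have $\nu_s(G)=1$ for all $s$.

It remains to show that the image $\mathcal I\subset\Pol_d$ of the derivative in Lemma~\ref{lem:adj} is all of $\Pol_d$. Let $\chi_A(s)=\det(sI-A)$ and $\theta(s)=c\adj(sI-A)$. By observability, the entries of $\theta(s)$ form a basis of $\Pol_{n-1}$. The vector $[\theta(s)W_1\ \cdots\ \theta(s)W_q]$ vanishes nowhere and lies in $\Xi_s^0$, so it equals $\bar\xi(s)\Pi$ up to a constant factor. Lemma~\ref{lem:adj} now gives
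\[
\mathcal I=\sum_{e=1}^m\Pol_{n-1}\,y_e\,,\qquad\deg y=d-n+1\,.
\]
From $(sI-\bar A)Tr=-\Pi Gy$ we obtain $\chi_ATr=-[I_{q-1}\otimes\adj(sI-A)]\,\Pi Gy$, whose entries lie in $\mathcal I$. By Lemma~\ref{lem:adj}(c), $\mathcal I$ therefore contains $\chi_A\Pol_{d-n}$, which is the set of all multiples of $\chi_A$ in $\Pol_d$.

The polynomials $y_e$ have no common zero. Indeed, $y(\lambda)=0$ implies $(\lambda I-\bar A)Tr(\lambda)=0$, and then $r(\lambda)=0$ by observability, which is impossible. Hence every polynomial is congruent modulo $\chi_A$ to an element of $\mathcal I$. Together these two facts give $\mathcal I=\Pol_d$.
\end{proof}

In the next proof we use Rado's theorem \cite{rado42}. Given finitely many subspaces of a vector space, one can choose linearly independent vectors, one from each, if and only if the sum of any $j$ of the subspaces has dimension at least $j$, for every $j$.

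\begin{lemma}\label{lem:thin}
Under Assumption~\ref{assume:thin} the array is assignable.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:grow} to $Z=\bC G(l,\gamma)$, with $\omega=(l,\gamma)$ and $\tau_e=l_e$. Fix $k<m$ and let $R=\{2,\ldots,k+1\}$. Let $\Delta'$ be the minor of $Z$ with rows $R$ and columns $[k]$. Since $lZ=0$, we have $l_1\Delta_{[k]}=\pm l_{k+1}\Delta'$ on $\Omega_{k+1}$. So (G1) holds. For (G2) and (G3) we must show that $\Delta'$ and the $\Delta_S$ with $S\subset R$ do not vanish identically on $\Omega_k$. They are polynomials, so we may use complex $\gamma$ to show this.

The first step is to pass to a limit. Let $l_e=0$ for $e>k$. By \eqref{eqn:mass} we can fix $l_2,\ldots,l_k$ so that
\begin{equation}\label{eqn:nonzero}
\begin{array}{c}
w_U^\lambda\neq0\ \mbox{ whenever $U$ contains neither vertex $1$ nor vertex $2$}\\
\mbox{and some edge $e\leq k$ of $\partial U$ sees $\lambda$.}
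\end{array}
\end{equation}
Now let $l_1\to\infty$. Then $W_1/l_1\to I$ and $W_2/l_1\to-I$, while the other $W_i$ do not depend on $l_1$. Divide by $l_1$ each column $g_e$ whose edge touches vertex $1$ or $2$. All the columns then converge, and it suffices to make each of our minors nonzero for the limit columns.

Let $\B_e\subset\Complex^{qn}$ be the space over which the $e$th limit column ranges as $\gamma_e$ varies, and let $\B_F=\sum_{e\in F}\B_e$. Write $w_i^\lambda=w_{\{i\}}^\lambda$. Taking $\gamma_e=v_\lambda$ shows that $\B_e$ contains $\alpha\otimes v_\lambda$, where
\[
\alpha=\begin{cases}
\one_{\{1,2\}}&\mbox{if }e=1,\\
\one_j&\mbox{if $e$ joins vertex $1$ or $2$ to a vertex }j>2,\\
w_j^\lambda\one_i-w_i^\lambda\one_j&\mbox{if $e$ has ends }i,j>2.
\end{cases}
\]
Let $K$ be a set of vertices that is connected by edges of $F$ lying inside $K$, and suppose $w_i^\lambda\neq0$ for all $i\in K\setminus\{1,2\}$. Combining the vectors above along paths gives the following.
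\begin{enumerate}
\item[(A)] If $K$ meets $\{1,2\}$, then $\alpha\otimes v_\lambda\in\B_F$ for every $\alpha$ supported on $K\setminus\{1,2\}$.
\item[(B)] Otherwise, $\alpha\otimes v_\lambda\in\B_F$ for every $\alpha$ supported on $K$ with $\sum_{i\in K}w_i^\lambda\alpha_i=0$.
\end{enumerate}

The second step is to show that
\begin{equation}\label{eqn:onto}
\dim\bC_F\B_F=|F|\qquad\mbox{for all }F\subset R\,.
\end{equation}
By triangularity, it is enough to find for each $t\in F$ a vector in $\B_F$ that is annihilated by the rows $e\in F$ with $e<t$, but not by row $t$. Let $\lambda=\lambda_t$, and let $i\in V_{t-1,\lambda}$ and $j\notin V_{t-1,\lambda}$ be the ends of $t$. Consider the graph formed by the edges $e\in F$ with $e<t$ that see $\lambda$. Let $K_1\ni i$ and $K_2\ni j$ be components of this graph, and put $K=K_1\cup K_2$. Then $K_1$ lies inside $V_{t-1,\lambda}$ and $K_2$ lies outside it. So it suffices to find $\alpha\otimes v_\lambda\in\B_F$ with $\alpha$ supported on $K$, constant on $K_1$ and on $K_2$, and such that $\alpha_i\neq\alpha_j$.

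By \eqref{eqn:nonzero}, $w_h^\lambda\neq0$ for all $h\in K\setminus\{1,2\}$, except possibly for $h=j$ when $K_2=\{j\}$. There are three cases.
\begin{itemize}
\item If $w_j^\lambda=0$, then $K_2=\{j\}$ and $\one_j\otimes v_\lambda\in\B_t$. Take $\alpha=\one_j$.
\item If $w_j^\lambda\neq0$ and $K$ meets $\{1,2\}$, take $\alpha=\one_{K_2}$, as (A) allows.
\item Otherwise take $\alpha=w_{K_2}^\lambda\one_{K_1}-w_{K_1}^\lambda\one_{K_2}$, as (B) allows. Then $\alpha_i-\alpha_j=w_K^\lambda$. The set $V_{t-1,\lambda}$ meets $K$ and contains vertex $1\notin K$. So some edge $e<t$ of $\partial K$ sees $\lambda$, and $w_K^\lambda\neq0$ by \eqref{eqn:nonzero}.
\end{itemize}
This proves \eqref{eqn:onto}. For $S\subset R$, Rado's theorem applied to the subspaces $\bC_S\B_e$, $e\in S$, now gives (G3).

The last step concerns $\Delta'$. By Rado's theorem we need $\dim\bC_R\B_F\geq|F|$ for all $F\subset[k]$. If $1\notin F$, this follows from \eqref{eqn:onto}. Suppose $1\in F$ and let $\lambda=\lambda_{k+1}$. Consider the graph formed by the edges of $F$ that see $\lambda$, and let $K$ be its component containing edge $1$. By \eqref{eqn:nonzero}, (A), and $\one_{\{1,2\}}\otimes v_\lambda\in\B_1$, the vector $x=\one_K\otimes v_\lambda$ lies in $\B_F$. It satisfies $\bC_Fx=0$. On the other hand $K\subset V_{k,\lambda}\subsetneq V_{k+1,\lambda}$, so some edge of $R$ that sees $\lambda$ belongs to $\partial K$. Thus $\bC_Rx\neq0$. Combining this with \eqref{eqn:onto} for $F\setminus\{1\}$ gives the required bound, and (G2) follows.

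By Lemma~\ref{lem:grow}, $\bC G(l,\gamma)$ is scalable on a nonempty open set. By Lemma~\ref{lem:thindeg}, $G(l,\gamma)$ is regularly degenerate on a dense set. Hence Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Synchronization under detectability}\label{sec:main}

The two constructions together cover every observable array, and we can state our main result.

\begin{theorem}\label{thm:assign}
Consider the systems \eqref{eqn:loop} with arbitrary $A$ and with $C_{ij}=C_{ji}$. The following are equivalent.
\begin{enumerate}
\item The array is observable.
\item For every real monic polynomial $p$ of degree $(q-1)n$ there are real gains $G_{ij}$ such that $p_G=p$.
\end{enumerate}
\end{theorem}

\begin{proof}
An unobservable eigenvalue is a root of every $p_G$, so the second statement implies the first. Conversely, let the array be observable, and delete edges until Assumption~\ref{assume:obs} holds. Every cut then has rank at least one. So Lemma~\ref{lem:thick} or Lemma~\ref{lem:thin} applies.
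\end{proof}

\begin{theorem}\label{thm:CT}
Consider the systems \eqref{eqn:loop} with arbitrary $A$ and with $C_{ij}=C_{ji}$. There are real gains under which the systems synchronize if and only if the array is detectable. More generally, for any $\beta\in\Real$, there are real gains that put all the roots of $p_G$ in $\{{\rm Re}\,s<\beta\}$ if and only if all the unobservable eigenvalues lie there.
\end{theorem}

\begin{proof}
The systems synchronize exactly when all the roots of $p_G$ have negative real part, so it suffices to prove the second claim. Necessity is clear. For sufficiency, choose real matrices $X_1$ and $X_2$ with
\[
[X_1\ X_2]^{-1}A\,[X_1\ X_2]=\begin{bmatrix}A_1&0\\0&A_2\end{bmatrix},
\]
where the eigenvalues of $A_2$ are the unobservable eigenvalues of the array and those of $A_1$ are the other eigenvalues of $A$. If $A_1$ is void, take $G_{ij}=0$. Otherwise the array given by $A_1$ and $\{C_{ij}X_1\}$ is observable. By Theorem~\ref{thm:assign}, some gains $\tilde G_{ij}$ assign to it any real monic polynomial $\tilde p$ of the appropriate degree. Under $G_{ij}=X_1\tilde G_{ij}$ the closed loop is block triangular, and
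\begin{equation}\label{eqn:split}
p_G(s)=\tilde p(s)\,\det(sI-A_2)^{q-1}\,.
\end{equation}
It remains to choose $\tilde p$ with all its roots in the given half-plane.
\end{proof}

\begin{remark}
Each of the continuous-time assumptions of \cite{tuna16} provides a connected graph of detectable pairs, and hence implies that the array is detectable. The boundedness of the solutions, proved there for neutrally stable $A$, holds under any synchronizing gains. The reason is that the coupling terms in \eqref{eqn:loop} then decay exponentially.
\end{remark}

\section{Discrete-time problem}

Theorem~\ref{thm:assign} is purely algebraic, so it applies without change to the systems
\begin{equation}\label{eqn:DTloop}
x_i^+=Ax_i+\sum_{j=1}^qG_{ij}C_{ij}(x_j-x_i)\,,\qquad i=1,\ldots,q\,.
\end{equation}
Here we call the array detectable if its unobservable eigenvalues lie in the open unit disk.

\begin{theorem}\label{thm:DT}
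Consider the systems \eqref{eqn:DTloop} with arbitrary $A$ and with $C_{ij}=C_{ji}$. There are real gains under which the systems synchronize if and only if the array is detectable. In particular, if the array is observable, the gains can be chosen so that $x_1(k)=\cdots=x_q(k)$ for all $k\geq(q-1)n$ and all initial conditions.
\end{theorem}

\begin{proof}
The systems synchronize exactly when all the roots of $p_G$ lie in the open unit disk. Necessity is therefore clear. For sufficiency, take $\tilde p$ to be a power of $s$ in \eqref{eqn:split}. If the array is observable, this gives $p_G(s)=s^N$, and the disagreement vanishes after $N$ steps.
\end{proof}

\section{Notes}

If the detectable pairs $(C_{ij},A)$ already contain a spanning tree, the mere existence of synchronizing gains is elementary. One roots the tree and lets each system act as an observer for its parent, which makes the closed loop a cascade. The substance of Theorems~\ref{thm:CT} and \ref{thm:DT} lies in the arrays that have no such tree.

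The gains of \cite{tuna16} are explicit and satisfy $G_{ij}=G_{ji}$. Ours come from an existence proof, depend on the whole array, and may be large. Can they at least be taken symmetric? For Theorems~\ref{thm:assign} and \ref{thm:DT} they cannot, as the next example shows. We do not know the answer for Theorem~\ref{thm:CT}.

\begin{example}
Take three scalar systems on a path, with $A=2$ and $C_{12}=C_{23}=1$. The array is observable. Under $G_{12}=G_{21}=g$ and $G_{23}=G_{32}=h$, the roots of $p_G$ are $2-\mu_\pm$, where
\[
\mu_\pm=g+h\pm\sqrt{g^2-gh+h^2}\,.
\]
They are always real, so symmetric gains cannot assign every polynomial. Synchronization in discrete time would require $1<\mu_-\leq\mu_+<3$. But $g^2-gh+h^2\geq(g+h)^2/4$ gives $\mu_+\geq3\mu_-$ whenever $\mu_->0$. Hence no symmetric gains synchronize this array in discrete time.
\end{example}

The only structural hypothesis we have kept is that a measurement is available at both of its ends. It cannot be dropped.

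\begin{example}
Take three scalar systems \eqref{eqn:loop} with $A=0$ and $C_{31}=C_{32}=1$, and let all other $C_{ij}$ be zero. The array is observable. Yet the first two systems receive no measurement and never move, so no gains synchronize the array.
\end{example}

\begin{thebibliography}{99}

\bibitem{corfmat76} J.~P. Corfmat and A.~S. Morse. Decentralized control of linear multivariable systems. {\em Automatica}, 12:479--495, 1976.

\bibitem{drew00} J.~H. Drew, C.~R. Johnson, D.~D. Olesky, and P.~van den Driessche. Spectrally arbitrary patterns. {\em Linear Algebra and its Applications}, 308:121--137, 2000.

\bibitem{friedland75} S.~Friedland. On inverse multiplicative eigenvalue problems for matrices. {\em Linear Algebra and its Applications}, 12:127--137, 1975.

\bibitem{gantmacher} F.~R. Gantmacher. {\em The Theory of Matrices}, volume~2. Chelsea, 1959.

\bibitem{leventides95} J.~Leventides and N.~Karcanias. Global asymptotic linearisation of the pole placement map: a closed-form solution for the constant output feedback problem. {\em Automatica}, 31:1303--1309, 1995.

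\bibitem{rado42} R.~Rado. A theorem on independence relations. {\em Quarterly Journal of Mathematics}, 13:83--89, 1942.

\bibitem{rosenthal95} J.~Rosenthal, J.~M. Schumacher, and J.~C. Willems. Generic eigenvalue assignment by memoryless real output feedback. {\em Systems \& Control Letters}, 26:253--260, 1995.

\bibitem{scardovi09} L.~Scardovi and R.~Sepulchre. Synchronization in networks of identical linear systems. {\em Automatica}, 45:2557--2562, 2009.

\bibitem{seo09} J.~H. Seo, H.~Shim, and J.~Back. Consensus of high-order linear systems using dynamic output feedback compensator: low gain approach. {\em Automatica}, 45:2659--2664, 2009.

\bibitem{shafarevich} I.~R. Shafarevich. {\em Basic Algebraic Geometry 1}. Springer, third edition, 2013.

\bibitem{trinh18} M.~H. Trinh, C.~V. Nguyen, Y.-H. Lim, and H.-S. Ahn. Matrix-weighted consensus and its applications. {\em Automatica}, 89:415--419, 2018.

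\bibitem{tuna09} S.~E. Tuna. Conditions for synchronizability in arrays of coupled linear systems. {\em IEEE Transactions on Automatic Control}, 54:2416--2420, 2009.

\bibitem{tuna16} S.~E. Tuna. Synchronization under matrix-weighted Laplacian. {\em Automatica}, 73:76--81, 2016. We refer to the version arXiv:1408.1588.

\bibitem{tuna18} S.~E. Tuna. Observability through matrix-weighted graph. arXiv:1603.07637, 2016.

\bibitem{tuna16b} S.~E. Tuna. Synchronization of linear systems via relative actuation. arXiv:1611.02350, 2016.

\bibitem{tuna19} S.~E. Tuna. Synchronization of small oscillations. arXiv:1808.00322, 2018.

\bibitem{wang73} S.-H. Wang and E.~J. Davison. On the stabilization of decentralized control systems. {\em IEEE Transactions on Automatic Control}, 18:473--478, 1973.

\bibitem{wang94} X.~Wang. Decentralized pole assignment and product Grassmannians. {\em SIAM Journal on Control and Optimization}, 32:855--875, 1994.

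\bibitem{wang96} X.~Wang. Grassmannian, central projection, and output feedback pole assignment of linear systems. {\em IEEE Transactions on Automatic Control}, 41:786--794, 1996.

\bibitem{wonham67} W.~M. Wonham. On pole assignment in multi-input controllable linear systems. {\em IEEE Transactions on Automatic Control}, 12:660--665, 1967.

\end{thebibliography}

\end{document}
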